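\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\supp}{supp}
\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\oB}{\overline{B}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mY}{\mathcal{Y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Characterizations of free fields without harmonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
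We study random distributions which split, in each ball, into a rescaled copy of themselves and an independent extension of their exterior values. The extension is not assumed to solve any equation. If the field has finite variance and the extension is real analytic and depends only on the values near the boundary, we show that the field is the Gaussian field of an elliptic operator with constant coefficients. This answers a question of Aru and Powell in every dimension $d\geq2$. When nonlocal dependence is allowed, we classify the isotropic examples and find a countable family for each scaling exponent. We also show that M\"obius invariance selects the fractional Gaussian field from this family.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

The Gaussian free field is the random distribution associated to the Dirichlet energy. It is one of the fractional Gaussian fields~\cite{LSSW}, which are associated to the conformally covariant operators $(-\Delta)^s$ and include the membrane field and the log-correlated field. Each of them has a domain Markov property: inside a ball, it is the sum of an independent rescaled copy of itself and the energy-minimizing extension of its exterior values. The characterizations of these fields in~\cite{AP,AW,BPR,BPR2} prescribe the equation solved by the extension. Our aim is to deduce that equation instead.

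Fix $d\geq2$ and $s>0$, let $\bB\subset\bR^d$ be the open unit ball, and set
\[ \kappa=\frac d2+s, \qquad \alpha=\frac d\kappa\in(0,2). \]
A M\"obius transformation $g$ with conformal factor $|g'|$ acts on compactly supported distributions whose support avoids its pole by
\begin{equation}
 \label{eqn:action}
 \lp g_*T,f\rp=\lp T,g^*f\rp, \qquad g^*f=|g'|^\kappa\,f\circ g .
\end{equation}
Given a ball $B=B(a,r)$, set $g_B(x)=a+rx$. Let $W^s(B)$ be the space of functions in $H^s(\bR^d)$ supported in $\oB$. It is the completion of $C_c^\infty(B)$ for the energy
\[ \mE_s(u)=(2\pi)^{-d}\int|\xi|^{2s}|\hat u(\xi)|^2\,d\xi . \]
The fractional Gaussian field $\Gamma_s$ is the centered Gaussian distribution with Cameron--Martin space $(W^s(\bB),\mE_s)$.

Suppose that $s=1$ and that $h$ is a centered random distribution on $\bB$ with finite fourth moments and zero boundary values. Aru and Powell~\cite{AP} showed that $h$ is a multiple of $\Gamma_1$ provided that, for every ball $B\subset\bB$, it is the independent sum of a copy of $(g_B)_*h$ and a field which is harmonic in $B$. They asked whether the harmonicity condition can be relaxed~\cite[Section~1]{AP}. We remove it from the definition as follows.

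Given a random distribution $\varphi$ and open sets $V\subset U$, we say that $\varphi|_V$ \emph{determines} $\varphi|_U$ if, for each $f\in C_c^\infty(U)$, the variable $\lp\varphi,f\rp$ is almost surely equal to a measurable function of $\varphi|_V$.

\begin{defn}
 \label{defn:markov}
 A \emph{Markov field of order $s$} is a real random distribution $h$ supported in $\overline\bB$ such that, for every ball $B\Subset\bB$, there is an equality in law
 \begin{equation}
  \label{eqn:markov}
  h=h_B+\varphi_B ,
 \end{equation}
 where $h_B$ and $\varphi_B$ are independent, $h_B$ has the law of $(g_B)_*h$, and $\varphi_B|_{\bR^d\setminus\oB}$ determines $\varphi_B$. We call $h$
 \begin{enumerate}
  \item \emph{analytic} if each $\varphi_B$ is almost surely real analytic in $B$;
  \item \emph{local} if $\varphi_B|_{U\setminus\oB}$ determines $\varphi_B|_U$ for each $B$ and each open $U\supset\oB$;
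  \item \emph{isotropic} if its law is invariant under $O(d)$.
 \end{enumerate}
\end{defn}

Thus the conditional law of $h$ given its values outside $\oB$ is the law of $h_B$, shifted by an unspecified and possibly nonlinear function of those values. No boundary condition is imposed. We say that $h$ has finite variance if $\lp h,f\rp\in L^2$ for every test function $f$.

When $s$ is an integer and $P$ is a homogeneous polynomial of degree $2s$ which is positive on $\bR^d\setminus\{0\}$, define $\mE_P$ and $\Gamma_P$ by replacing $|\xi|^{2s}$ with $P(\xi)$. These are the only local analytic examples with finite variance:

\begin{thm}
 \label{thm:local}
 A nonzero centered random distribution with finite variance is a local analytic Markov field of order $s$ if and only if $s$ is an integer and it has the law of $\Gamma_P$ for some such polynomial $P$.
\end{thm}

For $s=1$, the field is therefore the Gaussian free field of a constant Riemannian metric, and it is a multiple of $\Gamma_1$ if it is isotropic. This answers the question of Aru and Powell. For $s=d/2$, which is the scale-invariant case, there are no examples in odd dimensions. In even dimensions the isotropic examples are the multiples of the log-correlated field.

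The first characterization of this type is due to Berestycki, Powell and Ray~\cite{BPR}, who treated conformally invariant planar fields with fourth moments. They later lowered the moment assumption to any order greater than one~\cite{BPR2}. Aru and Woessner~\cite{AW} replaced independence by a martingale-type condition, and also characterized $\Gamma_s$ for $0<s<1$. All of these results assume that the extension is harmonic or $s$-harmonic. For fields already known to be Gaussian, the link between the Markov property and locality of the energy is classical~\cite{Pitt,Rozanov}, as is the use of homogeneous spectral measures to describe self-similarity~\cite{Dobrushin}. We use both ideas.

Without locality there are more examples. Let $\mY_l$ be the space of homogeneous harmonic polynomials of degree $l$. Call a sequence $\bk=(k_0,k_1,\dotsc)$ of nonnegative integers \emph{admissible} if $k_l-k_{l+1}\in\{0,1\}$ for all $l$, and set
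\begin{equation}
 \label{eqn:N}
 \mN_\bk=\bigoplus_{l\geq0}\ \bigoplus_{0\leq j<k_l}|x|^{2j}\mY_l .
\end{equation}
Let $\Gamma_s^\bk$ be $\Gamma_s$ conditioned to annihilate $\mN_\bk$; that is, its Cameron--Martin space is $W^s(\bB)\cap\mN_\bk^\perp$, where $\perp$ refers to the distributional pairing.

\begin{thm}
 \label{thm:isotropic}
 Let $h$ be a centered isotropic Markov field of order $s$ with finite variance. The following are equivalent.
 \begin{enumerate}
  \item $h$ is analytic.
  \item The extensions are linear: each $\lp\varphi_B,f\rp$ is an $L^2$-limit of variables $\lp\varphi_B,f_n\rp$ with $f_n\in C_c^\infty(\bR^d\setminus\oB)$.
  \item $h$ is Gaussian.
  \item $h$ has the law of $a\Gamma_s^\bk$ for some $a\geq0$ and some admissible $\bk$.
 \end{enumerate}
 Conversely, every $\Gamma_s^\bk$ is an isotropic Markov field of order $s$, and no two of them are proportional in law.
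\end{thm}

For example, $\bk=(1,0,0,\dotsc)$ gives $\Gamma_s$ conditioned to have integral zero. Conditioning decreases variances, so every $\Gamma_1^\bk$ satisfies the moment and boundary conditions of~\cite{AP}. Condition (2) is an analogue of the harness condition in one dimension (cf.\ \cite{Williams}).

Call $h$ \emph{conformally invariant} if $g_*h$ has the law of $h$ for every M\"obius transformation $g$ preserving $\bB$, reflections included. This forces $\bk=0$. It also allows a classification with no moment assumption. By an \emph{$\alpha$-stable white noise} we mean an independently scattered $\alpha$-stable random measure on $\bB$ with constant skewness, whose control measure is a nonnegative multiple of Lebesgue measure.

\begin{thm}
 \label{thm:conformal}
 Every conformally invariant analytic Markov field $h$ of order $s$ has the law of
 \[ a\Gamma_s+M+T_0 , \]
 where $a\geq0$, $M$ is an $\alpha$-stable white noise independent of $\Gamma_s$, and $T_0$ is deterministic. Suppose also that $s\leq d/2$ and that $\lp h,f_n\rp\to0$ in probability for some sequence of nonnegative $f_n\in C_c^\infty(\bB)$ with $\int f_n=1$. Then $h|_\bB$ has the law of $a\Gamma_s|_\bB$.
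\end{thm}

The condition on $(f_n)$ is implied by the zero boundary conditions of~\cite{AP,BPR}. Taking $s=d/2$ characterizes the log-correlated field in every dimension $d\geq2$ without assuming moments or an equation for the extension.

Some substitute for harmonicity is necessary in Theorem~\ref{thm:local}. This is shown by a random balls model (cf.\ \cite{BEK}).

\begin{prop}
 \label{prop:balls}
 For every $s>1/2$ there is a centered, isotropic, local Markov field of order $s$ which has all moments and is not Gaussian.
\end{prop}

We do not classify the fields which are neither local nor isotropic.

The remaining sections are arranged as follows.

Section~\ref{sec:background} collects the facts we need about Gaussian and infinitely divisible random distributions.

Section~\ref{sec:levy} shows that Markov fields are infinitely divisible, describes their L\'evy measures in the analytic case, and proves Proposition~\ref{prop:balls}.

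Section~\ref{sec:energy} associates an invariant energy to a Markov field and proves Theorem~\ref{thm:local}.

Section~\ref{sec:isotropic} identifies this energy and its domain in the isotropic case and proves Theorem~\ref{thm:isotropic}.

Section~\ref{sec:conformal} treats conformally invariant fields and proves Theorem~\ref{thm:conformal}.

\section{Random distributions}
\label{sec:background}

All distributions are real and belong to the dual $\mS'$ of the Schwartz space $\mS$. A continuous nonnegative quadratic form $C$ on $\mS$ corresponds to a unique Hilbert space $K$ continuously embedded in $\mS'$, its Cameron--Martin space, through
\[ C(f)=\sup\{\lp u,f\rp^2 : \|u\|_K\leq1\} . \]
If $C=C_1+C_2$, then $K=K_1+K_2$ and~\cite{Aronszajn}
\begin{equation}
 \label{eqn:sum}
 \|u\|_K^2=\inf\{\|u_1\|_{K_1}^2+\|u_2\|_{K_2}^2 : u=u_1+u_2\} .
\end{equation}

By Minlos' theorem, a random distribution $\varphi$ is infinitely divisible if its finite-dimensional marginals are. In this case the L\'evy--Khintchine formula~\cite[Theorem~5.1]{FM} reads
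\begin{equation}
 \label{eqn:lk}
 \log\bE e^{i\lp\varphi,f\rp}=i\lp T_0,f\rp-\frac12C(f)+\int\left(e^{i\lp T,f\rp}-1-i\lp T,f\rp1_{\{\|T\|'\leq1\}}\right)\nu(dT) .
\end{equation}
Here $T_0\in\mS'$, $C$ is as above, $\|\cdot\|'$ is dual to a continuous Hilbertian seminorm on $\mS$, and $\nu$ is a measure on $\mS'\setminus\{0\}$ which integrates $\min\{1,\|T\|'\}^2$. Conversely, all such data define a random distribution. The form $C$ and the $\sigma$-finite measure $\nu$ are determined by the finite-dimensional marginals, and they add under independent sums. We call $K$ and $\nu$ the Cameron--Martin space and the L\'evy measure of $\varphi$.

Almost sure properties of $\varphi$ pass to these objects.

\begin{lem}
 \label{lem:transfer}
 Let $\varphi$ be infinitely divisible, with Cameron--Martin space $K$ and L\'evy measure $\nu$.
 \begin{enumerate}
  \item If $\varphi$ lies almost surely in a Borel linear subspace $L\subset\mS'$, then $K\subset L$ and $\nu$ is carried by $L$.
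  \item If $\varphi|_V$ determines $\varphi|_U$, then every $u\in K$ which vanishes on $V$ vanishes on $U$.
  \item If $\varphi$ is centered Gaussian and every $u\in K$ which vanishes on $V$ vanishes on $U$, then each $\lp\varphi,f\rp$ with $f\in C_c^\infty(U)$ is an $L^2$-limit of variables $\lp\varphi,f_n\rp$ with $f_n\in C_c^\infty(V)$.
 \end{enumerate}
\end{lem}

\begin{proof}
 Suppose that $\varphi$ has the law of an independent sum $Z+Z''$, and let $Z'$ be a further independent copy of $Z$. Both $Z+Z''$ and $Z'+Z''$ have the law of $\varphi$. In case (1), this gives $Z-Z'\in L$ almost surely. In case (2), if $Z$ vanishes on $V$, then the two sums agree on $V$, and so $Z-Z'$ vanishes on $U$ almost surely.

 By~\eqref{eqn:lk}, we may take $Z=\zeta u$, where $u\in K$ is a unit vector and $\zeta$ is standard normal. This proves the assertions about $K$ in (1) and (2). We may also take $Z$ to be the sum of a Poisson process of intensity $\nu|_A$, where $0<\nu(A)<\infty$. With positive probability $Z$ has exactly one term and $Z'$ has none. Hence $\nu|_A$ is carried by $L$.

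 For (3), the $L^2$-norm of $\lp\varphi,f\rp$ equals the norm of the functional $\lp\cdot,f\rp$ on $K$. The claim follows from the Hahn--Banach theorem.
\end{proof}

Let $\mA(B)$ be the space of tempered distributions which are real analytic in $B$. It is Borel. Indeed, $T\in\mA(B)$ if and only if for each rational ball $B'\Subset B$ there is an integer $n$ such that $|\lp T,\partial^\beta f\rp|\leq n^{|\beta|+1}\beta!\,\|f\|_{L^1}$ for all $\beta$ and all $f\in C_c^\infty(B')$. We also need the following standard regularity property.

\begin{lem}
 \label{lem:analytic}
 Let $\sigma>0$. If $T$ has compact support and $(-\Delta)^\sigma T=0$ in $B$, then $T\in\mA(B)$.
\end{lem}

\begin{proof}
 For integer $\sigma$ this is analytic elliptic regularity. Otherwise set $n=\lceil\sigma\rceil$ and $F=(-\Delta)^\sigma T$. The distribution $F$ vanishes in $B$ and is $O(|x|^{-d-2\sigma})$ at infinity. In $B$, the distribution $(-\Delta)^nT=(-\Delta)^{n-\sigma}F$ is a multiple of $x\mapsto\lp F,|x-\cdot|^{-d-2(n-\sigma)}\rp$, which is analytic. Now apply analytic regularity for $\Delta^n$.
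\end{proof}

\section{The L\'evy measure of a Markov field}
\label{sec:levy}

From now on, $h_B$ denotes a field with the law of $(g_B)_*h$ for an arbitrary ball $B\subset\bR^d$. Letting the ball grow continuously gives infinite divisibility, as it does for processes with independent increments.

\begin{prop}
 \label{prop:id}
 If $h$ is a Markov field, then $h$ and every $\varphi_B$ are infinitely divisible. The law of $\varphi_B$ is determined by that of $h$.
\end{prop}

\begin{proof}
 Fix a finite-dimensional space $E\subset\mS$. For $B=B(a,r)$ and $f\in E$, set
 \[ \chi_B(f)=\bE\exp\left(ir^\kappa\lp h,f(a+r\,\cdot)\rp\right) . \]
 Since $h$ has compact support, this is jointly continuous in $(a,r,f)$ up to $r=0$, where it equals one. If $B\Subset B'$, then rescaling~\eqref{eqn:markov} gives $\chi_{B'}=\chi_B\chi_{B,B'}$ for a characteristic function $\chi_{B,B'}$. This also holds trivially when $r=0$.

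 Suppose that $|a|+r<1$ and set $B_t=B((1-t)a,(1-t)r+t)$. Then $B_t\Subset B_{t'}$ for $t<t'$, and therefore
 \begin{equation}
  \label{eqn:array}
  \chi_\bB=\chi_B\prod_{j=1}^n\chi_{B_{(j-1)/n},B_{j/n}} .
 \end{equation}
 There is a compact neighborhood of $0\in E$ on which $|\chi_{B_t}|\geq1/2$ for all $t\in[0,1]$. On it, the factors of the product tend to one as $n\to\infty$, uniformly in $j$. They thus form a null array. By Khintchine's theorem~\cite[Theorem~9.3]{Sato}, limits of the row sums of a null array are infinitely divisible.

 Taking $r=0$ shows that $\chi_\bB$ is infinitely divisible. Since $E$ is arbitrary, $h$ is infinitely divisible and no $\chi_B$ has a zero. For $r>0$, the product in~\eqref{eqn:array} therefore equals $\chi_\bB/\chi_B$, which is the characteristic function of $\varphi_B$. Khintchine's theorem applies again.
\end{proof}

Denote the L\'evy measures of $h$, $h_B$ and $\varphi_B$ by $\nu$, $\nu_B$ and $\nu^B$. Then
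\begin{equation}
 \label{eqn:nu}
 \nu=\nu_B+\nu^B \qquad\text{for $B\Subset\bB$} .
\end{equation}
The measure $\nu_B$ is the image of $\nu$ under $(g_B)_*$. By Lemma~\ref{lem:transfer}, it is carried by distributions supported in $\oB$.

Let $\mJ$ be the set of nonzero distributions supported at the origin. We identify $(x,S)\in\bR^d\times\mJ$ with the translate of $S$ to $x$. Write $D_r(x)=rx$, and let $\mP_k$ be the space of homogeneous polynomials of degree $k$.

\begin{prop}
 \label{prop:jumps}
 Let $h$ be an analytic Markov field. There is a $\sigma$-finite measure $m$ on $\mJ$ such that $\nu_B=(dx\otimes m)|_{B\times\mJ}$ for every ball $B$. Moreover, $(D_r)_*m=r^dm$, and for each $p\in\mP_k$ there is a constant $c_p\in[0,\infty)$ with
 \begin{equation}
  \label{eqn:tail}
  m\{S:\lp S,p\rp>t\}=c_p\,t^{-d/(\kappa+k)} \qquad\text{for $t>0$} .
 \end{equation}
 If $\bE|\lp h,f\rp|^\alpha<\infty$ for all $f$, then $\nu=0$ and $h$ is Gaussian.
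\end{prop}

\begin{proof}
 By Lemma~\ref{lem:transfer}, $\nu^B$ is carried by $\mA(B)$. Hence~\eqref{eqn:nu} shows that $\nu$-almost every $T$ has the following property: for each rational ball $B\Subset\bB$, either $\supp T\subset\oB$ or $T\in\mA(B)$. If such a $T$ fails to be analytic near some $x\in\bB$, then shrinking $B$ to $x$ gives $\supp T=\{x\}$. Thus $\nu$ is carried by $\mA(\bB)\cup(\bB\times\mJ)$.

 Let $\nu_0$ be the restriction of $\nu$ to $\mA(\bB)$. For $0<t<1$, its image under $(D_t)_*$ is at most $\nu$. A nonzero distribution with compact support in $\bB$ is not in $\mA(\bB)$. It follows that $\nu_0$-almost every $T$ is supported at one point, and that this point lies on $\partial\bB$. If $\nu_0\neq0$, then $\nu$ charges each of the uncountably many disjoint sets $t\partial\bB\times\mJ$. This contradicts $\sigma$-finiteness, so $\nu$ is carried by $\bB\times\mJ$.

 Now $\nu_B$ is carried by $B\times\mJ$, which is disjoint from $\mA(B)$. Therefore
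 \begin{equation}
  \label{eqn:restriction}
  \nu_B=\nu|_{B\times\mJ} \qquad\text{for $B\Subset\bB$} .
 \end{equation}
 Let $p$ be a polynomial and let $T=(x,S)$ with $x\in\bB$. Then $\lp S,p\rp=\lp T,p(\cdot-x)\rp$ is a combination, with bounded coefficients, of finitely many moments of $T$. Hence $\nu\{|\lp S,p\rp|>\varepsilon\}<\infty$ for $\varepsilon>0$. For a Borel set $A\subset\{|\lp S,p\rp|>\varepsilon\}$, the finite measure $\nu(\,\cdot\times A)$ on $\bB$ is locally translation invariant by~\eqref{eqn:restriction}, so it is a multiple of Lebesgue measure. Countably many such $A$ cover $\mJ$, and thus $\nu=dx\otimes m$ on $\bB\times\mJ$.

 Taking $B=r\bB$ in~\eqref{eqn:restriction} gives $(D_r)_*m=r^dm$ for $r<1$, and hence for all $r>0$. This gives the formula for $\nu_B$ for every ball. It also gives~\eqref{eqn:tail}, because $D_r^*p=r^{\kappa+k}p$ for $p\in\mP_k$.

 Finally, suppose that $m\neq0$. Choose a monomial $p$ of least degree $k$ such that $m\{\lp S,p\rp\neq0\}>0$. Then $\lp T,p\rp=\lp S,p\rp$ for $\nu$-almost every $T=(x,S)$. Hence $\nu\{|\lp T,p\rp|>t\}=ct^{-d/(\kappa+k)}$ with $c>0$. An infinitely divisible variable has a finite moment of a given order exactly when its L\'evy measure does outside $[-1,1]$; see~\cite[Theorem~25.3]{Sato}. Since $d/(\kappa+k)\leq\alpha$, we conclude that $\bE|\lp h,p\rp|^\alpha=\infty$.
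\end{proof}

Without analyticity, the L\'evy measure can charge distributions with larger support.

\begin{proof}[Proof of Proposition~\ref{prop:balls}]
 Let $b_i=B(c_i,t_i)$ be a Poisson process of balls contained in $\bB$, with intensity $t^{-d-1}\,dc\,dt$. Let $\epsilon_i$ be independent uniform signs and set
 \[ h=\sum_i\epsilon_it_i^{s-d/2}1_{b_i} . \]
 The $i$th term has norm $O(t_i^\kappa)$ in $H^{-d}(\bR^d)$, and $\int_0^1t^{2\kappa-d-1}\,dt<\infty$. The series, ordered by radius, therefore converges in that space. Its sum is centered and isotropic. It has all moments because its jumps are bounded, and it is not Gaussian. The balls contained in $B$ contribute a copy of $h_B$. Let $\varphi_B$ be the sum over the other balls.

 It remains to prove locality, and we may assume that $U$ is a ball concentric with $B$. Set $V=U\setminus\oB$. If $b\not\subset B$ and $\partial b$ misses $V$, then $b$ either contains $U$ or is disjoint from it. Such balls contribute a constant on $U$, which can be read off on $V$ once the other contributions are known. It thus suffices to recover from $\varphi_B|_V$ the signed balls whose boundaries meet $V$.

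 Fix a nonnegative $\rho\in C_c^\infty(V)$ and $r_0\in(0,1)$. For $z=(a,r)\in\bB\times(r_0,1)$, set
 \[ J_b(z)=\int_{S^{d-1}}(\rho1_b)(a+r\omega)\,d\omega, \qquad J=\sum_{b_i\not\subset B}\epsilon_it_i^{s-d/2}J_{b_i} . \]
 As a distribution in $z$, $J$ is a function of $\rho\varphi_B$. For $b=B(c,t)$, the function $J_b$ is continuous except possibly at $z=(c,t)$. If $t>r_0$, then $r\mapsto J_b(c,r)$ drops there by $\int\rho(c+t\omega)\,d\omega$.

 Choose $0<\theta<\min\{1/2,s-1/2\}$. For $\eta\leq t<r_0/4$, the set of $\omega$ such that $a+r\omega$ is within $2\eta$ of $\partial b$ has measure $O(t^{d-2}\sqrt{t\eta})$. Together with $J_b=O(t^{d-1})$, this gives
 \[ |J_b(z)-J_b(z')|\leq Ct^{d-1-\theta}|z-z'|^\theta \qquad\text{for $t<r_0/4$} . \]
 For fixed $t$, the left side vanishes unless $c$ lies in a set of measure $O(t)$. Let $J'$ be the part of $J$ coming from radii less than $r_0/4$. For $n\geq2$, the $n$th cumulant of $J'(z)-J'(z')$ is bounded by
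 \[ C_n|z-z'|^{n\theta}\int_0^1t^{n(\kappa-1-\theta)-d}\,dt , \]
 and the integral is finite by the choice of $\theta$. By Kolmogorov's criterion, $J'$ has a continuous version. Only finitely many other balls occur. The discontinuities of $J$ therefore identify, with their signs, all balls of radius greater than $r_0$ on whose boundary $\rho$ is not identically zero. Countably many choices of $\rho$ and $r_0$ recover all the required balls.
\end{proof}

\section{The energy of a Markov field}
\label{sec:energy}

Let $h$ be any Markov field. Denote the Cameron--Martin spaces of $h_B$ and $\varphi_B$ by $H(B)$ and $K(B)$. We first show that the norms of the spaces $H(B)$ are restrictions of a single energy.

\begin{lem}
 \label{lem:H}
 For $B\Subset\bB$, there is an orthogonal decomposition $H(\bB)=H(B)\oplus K(B)$. The space $H=\bigcup_BH(B)$ carries an inner product such that, isometrically,
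 \[ H(B)=\{u\in H:\supp u\subset\oB\} \]
 for every ball $B$. Translations and dilations act isometrically on $H$ by~\eqref{eqn:action}.
\end{lem}

\begin{proof}
 By Lemma~\ref{lem:transfer}, every element of $H(B)$ is supported in $\oB$, and no nonzero element of $K(B)$ is. Hence the sum $H(\bB)=H(B)+K(B)$ is direct. By~\eqref{eqn:sum} it is orthogonal, and the summands are isometrically embedded. If $u\in H(\bB)$ is supported in $\oB$, then so is its component in $K(B)$, which therefore vanishes. By rescaling, the same holds for any pair $B\Subset B'$. The last assertion holds because $g_*h_B$ has the law of $h_{g(B)}$ when $g$ is a translation or a dilation.
\end{proof}

Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $H$, and $\tau_a$ for translation by $a$. A bounded sequence in $H(B)$ which converges as distributions converges weakly in $H(B)$. Thus, for $u\in H$, the map $a\mapsto\tau_au$ is weakly continuous. It has constant norm, so it is continuous. It follows that $u*\rho\in H$ for all $\rho\in C_c^\infty(\bR^d)$ and that the mollifications of $u$ converge to $u$. In particular,
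\[ H^\infty=H\cap C_c^\infty(\bR^d) \]
is dense in $H$.

By Bochner's theorem, $(\tau_au,u)=\int e^{ia\cdot\xi}\,\mu_u(d\xi)$ for a measure $\mu_u$ of mass $\|u\|^2$. These measures satisfy
\begin{equation}
 \label{eqn:spectral}
 \mu_{u*\rho}=|\hat\rho|^2\mu_u, \qquad \mu_{(D_r)_*u}(A)=\mu_u(rA) .
\end{equation}
Since convolution is commutative,
\begin{equation}
 \label{eqn:commute}
 |\hat v|^2\mu_u=|\hat u|^2\mu_v \qquad\text{for all $u,v\in H^\infty$} .
\end{equation}
Note also that the Fourier transform of $(D_r)_*u$ is $r^\kappa\hat u(r\xi)$.

For local fields, the elements of $H$ can be cut into pieces.

\begin{lem}
 \label{lem:split}
 Suppose that $h$ is local. Let $u=u_1+u_2\in H$, where $\supp u_1\subset\oB$ and $\supp u_2\cap\oB=\emptyset$ for some ball $B$. Then $u_1,u_2\in H$ and $(u_1,u_2)=0$.
\end{lem}

\begin{proof}
 After a dilation, we may assume that $u\in H(\bB)$ and $B\Subset\bB$. Write $u=v+k$ with $v\in H(B)$ and $k\in K(B)$, and set $U=\bR^d\setminus\supp u_2$. Then $k$ vanishes on $U\setminus\oB$. By Lemma~\ref{lem:transfer}, it vanishes on $U$. Hence $v=u_1$ and $k=u_2$.
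\end{proof}

This identifies both the domain and the form of the energy.

\begin{prop}
 \label{prop:local}
 Suppose that $h$ is local and $H\neq0$. Then $H^\infty=C_c^\infty(\bR^d)$, the order $s$ is an integer, and there is a nonzero homogeneous polynomial $P\geq0$ of degree $2s$ such that
 \[ \|u\|^2=(2\pi)^{-d}\int P|\hat u|^2\,d\xi \qquad\text{for all $u\in C_c^\infty(\bR^d)$} . \]
\end{prop}

\begin{proof}
 Let $0\neq v\in H^\infty$. By Lemma~\ref{lem:split}, $(\tau_av,v)=0$ for large $|a|$. Hence $\mu_v=F_v\,d\xi$ for a bounded smooth function $F_v\geq0$. Applying~\eqref{eqn:commute} to $v$ and $(D_r)_*v$ gives
 \begin{equation}
  \label{eqn:F}
  |\hat v(\xi)|^2F_v(r\xi)=r^{2s}|\hat v(r\xi)|^2F_v(\xi) .
 \end{equation}
 Write the first nonzero term of the Taylor series of $\hat v$ as $q(i\xi)$, where $q\in\mP_n$ is real. By~\eqref{eqn:F}, we have $F_v(r\xi)=O(r^{2s+2n})$ as $r\to0$ for a dense set of $\xi$. The Taylor terms of $F_v$ of degree less than $2s+2n$ therefore vanish, and so $F_v(\xi)\leq C|\xi|^{2s+2n}$.

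 Given $\rho\in C_c^\infty(\bR^d)$, set $v_r=r^{-\kappa-n}((D_r)_*v)*\rho\in H$ for $r\leq1$. These functions are supported in a fixed ball and converge as distributions to $q(\partial)\rho$ as $r\to0$. By~\eqref{eqn:spectral},
 \[ \|v_r\|^2=r^{-2s-2n}\int|\hat\rho(\xi)|^2F_v(r\xi)\,d\xi\leq C\int|\hat\rho|^2|\xi|^{2s+2n}\,d\xi . \]
 Weak compactness gives $q(\partial)\rho\in H$.

 Now let $u_1\in C_c^\infty(B)$. By the Malgrange--Ehrenpreis theorem, $q(\partial)$ has a fundamental solution, so $u_1=q(\partial)w$ for some $w\in C^\infty(\bR^d)$. If $\psi$ is a cutoff equal to one near $\oB$, then $q(\partial)(\psi w)$ lies in $H$ and agrees with $u_1$ near $\oB$. Lemma~\ref{lem:split} gives $u_1\in H$. Thus $H^\infty=C_c^\infty(\bR^d)$.

 We may now choose $v$ with $\hat v(0)=1$. By~\eqref{eqn:F},
 \[ \lim_{r\to0}r^{-2s}F_v(r\xi)=F_v(\xi)/|\hat v(\xi)|^2 \]
 wherever $\hat v(\xi)\neq0$. The right side is not identically zero. Hence $2s$ is an integer and the limit is the Taylor term of $F_v$ of degree $2s$, which we denote by $(2\pi)^{-d}P$. Since $P\geq0$, its degree is even. Finally,~\eqref{eqn:commute} gives $F_u=(2\pi)^{-d}P|\hat u|^2$ for all $u\in H^\infty$.
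\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
 Let $h$ be a nonzero centered local analytic Markov field with finite variance. Since $\alpha<2$, Proposition~\ref{prop:jumps} shows that $h$ is Gaussian. Thus $H\neq0$. Let $P$ be as in Proposition~\ref{prop:local}.

 Suppose that $P(\xi_0)=0$ for some $\xi_0\neq0$. By~\cite[Theorem~8.6.7]{Hormander}, the equation $P(-i\partial)w=0$ has a smooth solution whose support is the half-space $\{x\cdot\xi_0\leq0\}$. Set $B=\frac12\bB$. Taking a real or imaginary part gives a real solution $w$ which is not analytic in $B$. Let $u=\psi w$, where $\psi\in C_c^\infty(\bB)$ equals one near $\oB$. Then $u\in H(\bB)$, and $u$ is orthogonal to all test functions supported close enough to $\oB$. By mollification, $u$ is orthogonal to $H(B)$, so $u\in K(B)$. But $K(B)\subset\mA(B)$ by Lemma~\ref{lem:transfer}, a contradiction.

 Hence $P$ is positive away from the origin, and $\mE_P$ is equivalent to $\mE_s$. Mollification shows that $H(\bB)$ is isometrically contained in $(W^s(\bB),\mE_P)$. It is complete and contains $C_c^\infty(\bB)$, so the two spaces coincide. Thus $h$ has the law of $\Gamma_P$.

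 Conversely, let $K(B)$ be the $\mE_P$-orthogonal complement of $W^s(B)$ in $W^s(\bB)$. This splits $\Gamma_P$ into independent Gaussian summands $h_B$ and $\varphi_B$. The first has the required law because $(g_B)_*$ preserves $\mE_P$. Every $k\in K(B)$ solves $P(-i\partial)k=0$ in $B$. Hence so does $\varphi_B$ almost surely, and $\varphi_B$ is analytic in $B$. If $k\in K(B)$ vanishes on $U\setminus\oB$, then $k_1=1_Uk$ lies in $W^s(B)$, and $\mE_P(k_1)=\mE_P(k,k_1)=0$. Lemma~\ref{lem:transfer}(3) now gives locality, including the case $U=\bR^d$ required in Definition~\ref{defn:markov}.
\end{proof}

\section{Isotropic Markov fields}
\label{sec:isotropic}

We use the standard theory of spherical harmonics~\cite{SW}. The spaces $\mY_l$ are absolutely irreducible and pairwise inequivalent representations of $O(d)$, and $\mP_k=\bigoplus_{2j+l=k}|x|^{2j}\mY_l$. Admissible sequences arise in the following way.

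\begin{lem}
 \label{lem:N}
 The proper subspaces of the space of polynomials which are invariant under translations, dilations and $O(d)$ are exactly the spaces $\mN_\bk$ with $\bk$ admissible.
\end{lem}

\begin{proof}
 A subspace is invariant under dilations and $O(d)$ if and only if it is the sum of the spaces $|x|^{2j}\mY_l$ over some set $\Lambda$ of pairs $(j,l)$. It is translation invariant if and only if it is closed under differentiation. For $0\neq Y\in\mY_l$, write $x_iY=Y_i+c_l|x|^2\partial_iY$, where $c_0=0$ and $c_l=(2l+d-2)^{-1}$ for $l\geq1$. Then $Y_i\in\mY_{l+1}$ and $\sum_ix_iY_i=(1-lc_l)|x|^2Y\neq0$. Moreover,
 \[ \partial_i(|x|^{2j}Y)=2j|x|^{2j-2}Y_i+(1+2jc_l)|x|^{2j}\partial_iY . \]
 Thus the condition on $\Lambda$ is that it be closed under $(j,l)\mapsto(j-1,l+1)$ for $j\geq1$ and under $(j,l)\mapsto(j,l-1)$ for $l\geq1$. Equivalently, $\Lambda=\{j<k_l\}$ with $k_{l+1}\leq k_l\leq k_{l+1}+1$. If one $k_l$ is infinite, then all are, and the subspace is not proper.
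\end{proof}

Let $Y\in\mY_l$ have unit norm in $L^2(S^{d-1})$. A function has \emph{type $Y$} if it is the product of $Y$ and a radial function. By Schur orthogonality, the component of type $Y$ of a test function $u$ is
\begin{equation}
 \label{eqn:projection}
 \Pi_Yu=\dim\mY_l\int_{O(d)}(R_*Y,Y)_{L^2(S^{d-1})}\,R_*u\,dR .
\end{equation}
As $Y$ runs over an orthonormal basis of spherical harmonics,~\eqref{eqn:projection} defines mutually orthogonal projections in any continuous orthogonal representation of $O(d)$. For a ball $B$ centered at the origin, this applies to $W^s(B)$. If $h$ is isotropic, it also applies to $H(B)$, with continuity proved as for translations. For a test function $u$ in either space, $\sum_Y\Pi_Yu$ therefore converges in that space. Its sum is $u$, since this is so in $L^2$.

\begin{lem}
 \label{lem:factor}
 Every nonzero test function $u$ of type $Y$ has the form $u=q(\partial)w$, where $q=|x|^{2k}Y$ for some $k\geq0$, $w\in C_c^\infty(\bR^d)$ and $\int w\neq0$. The integer $k$ is the least $j$ such that $\lp u,|x|^{2j}Y\rp\neq0$.
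\end{lem}

\begin{proof}
 The entire function $\hat u$ also has type $Y$, so its Taylor series is $Y(\xi)\sum_{j\geq k}a_j(\xi\cdot\xi)^j$ with $a_k\neq0$. Hence $\hat u(\xi)/q(i\xi)$ is entire and nonzero at the origin. By~\cite[Theorem~7.3.2]{Hormander}, an entire quotient of $\hat u$ by a polynomial is the Fourier transform of a compactly supported distribution $w$. This $w$ is smooth, since it is the convolution of $u$ with a fundamental solution of $q(\partial)$. The last claim follows by integrating by parts, because $q(\partial)q$ is a positive constant.
\end{proof}

The next result does not require analyticity.

\begin{prop}
 \label{prop:isotropic}
 Let $h$ be an isotropic Markov field with $H\neq0$. There are a constant $c>0$ and an admissible $\bk$ such that $H(B)=W^s(B)\cap\mN_\bk^\perp$ for every ball $B$, and $\|u\|^2=c\,\mE_s(u)$ on $H$.
\end{prop}

\begin{proof}
 We first identify the norm. The open sets $\{\hat v\neq0\}$, for $v\in H^\infty$, cover $\bR^d\setminus\{0\}$, because their union is nonempty and invariant under dilations and $O(d)$. By~\eqref{eqn:commute}, the measures $|\hat v|^{-2}\mu_v$ agree on overlaps. They define a locally finite measure $\mu$ on $\bR^d\setminus\{0\}$ such that $\mu_u=|\hat u|^2\mu$ there for all $u\in H^\infty$. This measure is $O(d)$-invariant, and~\eqref{eqn:spectral} gives $\mu(rA)=r^{2\kappa}\mu(A)$. It is therefore a multiple of $|\xi|^{2s}\,d\xi$. Hence there is a constant $c\geq0$ such that
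 \[ \|u\|^2=c\,\mE_s(u)+\mu_u(\{0\}) \qquad\text{for $u\in H^\infty$} . \]

 We claim that the last term vanishes. Suppose first that $u=q(\partial)w\in H^\infty$ is as in Lemma~\ref{lem:factor}, normalized so that $\int w=1$. Set $n=\deg q$ and $w_r=r^{-d}w(\cdot/r)$. Then
 \begin{equation}
  \label{eqn:dilate}
  (D_r)_*u=r^{\kappa+n}q(\partial)w_r ,
 \end{equation}
 and so $((D_r)_*u)*w=r^{\kappa+n}u*w_r$. Comparing the atoms at the origin by~\eqref{eqn:spectral} gives $\mu_u(\{0\})=r^{2(\kappa+n)}\mu_u(\{0\})$. Thus $\mu_u(\{0\})=0$. In general, if $\rho$ is a smooth compactly supported probability density, then
 \[ \mu_u(\{0\})^{1/2}=\lim_{r\to\infty}\|u*r^{-d}\rho(\cdot/r)\| . \]
 This is a seminorm bounded by $\|u\|$. It vanishes on each $\Pi_Yu$, and hence on $u$. This proves the claim and shows that $c>0$. By mollification, each $H(B)$ is a closed subspace of $(W^s(B),c\,\mE_s)$.

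 We now identify the domain. Let $\mN$ be the space of polynomials annihilated by $H$. It is proper, since a compactly supported distribution with vanishing moments is zero. By Lemma~\ref{lem:N}, $\mN=\mN_\bk$ for an admissible $\bk$. We must show that every $u\in W^s(B)\cap\mN^\perp$ lies in $H$. Mollification and the projections $\Pi_Y$ preserve $\mN^\perp$, and $H(B')$ is closed in $W^s(B')$ for every ball $B'$. We may thus assume that $u$ is a nonzero test function of type $Y\in\mY_l$.

 Set $q=|x|^{2k_l}Y$. Since $u\in\mN^\perp$, Lemma~\ref{lem:factor} gives $u=q(\partial)\rho$ for some test function $\rho$. Since $q\notin\mN$, there is a $v\in H^\infty$ with $\lp v,q\rp\neq0$. Replacing $v$ by $\Pi_Yv$, we may assume that $v$ has type $Y$. As $v\in\mN^\perp$, Lemma~\ref{lem:factor} gives $v=q(\partial)w$, and we may normalize $\int w=1$. By~\eqref{eqn:dilate}, $q(\partial)(w_r*\rho)\in H$. As $r\to0$, these functions converge to $u$ in $C_c^\infty(\bR^d)$. Hence $u\in H$.
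\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:isotropic}]
 We first consider $\Gamma_s^\bk$. Set $H(B)=W^s(B)\cap\mN_\bk^\perp$, and let $K(B)$ be its orthogonal complement in $H(\bB)$. By Lemma~\ref{lem:N}, $H(\bB)$ is $O(d)$-invariant and $(g_B)_*$ maps it isometrically onto $H(B)$. No nonzero element of $K(B)$ is supported in $\oB$. By Lemma~\ref{lem:transfer}(3), $\Gamma_s^\bk$ is an isotropic Markov field with linear extensions.

 Since $\Delta^{k_0}$ annihilates $\mN_\bk$, we have $\Delta^{k_0}C_c^\infty(B)\subset H(B)$. Hence
 \begin{equation}
  \label{eqn:equation}
  \bE\lp\varphi_B,(-\Delta)^{s+k_0}f\rp^2=0 \qquad\text{for all $f\in C_c^\infty(B)$} .
 \end{equation}
 By Lemma~\ref{lem:analytic}, $\Gamma_s^\bk$ is analytic. Thus (4) implies (1) and (2).

 Let $0\neq q\in|x|^{2k_l}\mY_l$. Then $(q(\partial)p)(0)=0$ for all $p\in\mN_\bk$, because this $O(d)$-invariant pairing makes the spaces $|x|^{2j}\mY_{l'}$ mutually orthogonal. By translation invariance, $q(\partial)\mN_\bk=0$. Hence $H(\bB)$ contains $q(\partial)C_c^\infty(\bB)$ and does not annihilate $q$. It follows that $\mN_\bk$ is exactly the space of polynomials annihilated by $\Gamma_s^\bk$, so distinct sequences give nonproportional fields.

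 Proposition~\ref{prop:jumps} shows that (1) implies (3). Proposition~\ref{prop:isotropic} shows that (3) implies (4).

 Finally, assume (2). The covariances of $h$ and $\varphi_B$ are continuous on $\mS$ by the closed graph theorem. Let $h'$ and $\varphi_B'$ be the centered Gaussian fields with these covariances. Condition (2) involves only the covariance, so $h'$ is an isotropic Markov field with extensions $\varphi_B'$. It satisfies (3), and hence (4). Therefore~\eqref{eqn:equation} holds for $\varphi_B'$, and so for $\varphi_B$. Lemma~\ref{lem:analytic} gives (1).
\end{proof}

\section{Conformally invariant Markov fields}
\label{sec:conformal}

Suppose now that $h$ is conformally invariant. If $g$ is a M\"obius transformation whose pole lies outside $\oB$, then $g_{g(B)}^{-1}\circ g\circ g_B$ preserves $\bB$. Hence $g_*h_B$ has the law of $h_{g(B)}$, and
\begin{equation}
 \label{eqn:covariance}
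 g_*H(B)=H(g(B)), \qquad g_*\nu_B=\nu_{g(B)} .
\end{equation}
We use the special conformal transformations
\[ n_b(x)=\frac{x-|x|^2b}{1-2b\cdot x+|b|^2|x|^2}, \qquad b\in\bR^d . \]
They satisfy $n_b\circ n_{b'}=n_{b+b'}$, and the operators $n_b^*$ have infinitesimal generators
\[ X_j=2\kappa x_j+2x_j\,x\cdot\nabla-|x|^2\partial_j . \]
Both the Gaussian part and the L\'evy measure are controlled by the following form of the well-known irreducibility of scalar generalized Verma modules.

\begin{lem}
 \label{lem:verma}
 For every $k\geq1$, we have $\sum_jX_j\mP_{k-1}=\mP_k$.
\end{lem}

\begin{proof}
 On $\mP_k$, we compute that $\sum_jX_j\partial_j=2k(\kappa+k-1)-|x|^2\Delta$. On the summand $|x|^{k-l}\mY_l$, this operator is multiplication by $k(k+2s)+l(l+d-2)>0$. It is therefore surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conformal}]
 Suppose that $H\neq0$, and let $\bk$ be as in Proposition~\ref{prop:isotropic}. If $\bk\neq0$, then $1\in\mN_\bk$. By~\eqref{eqn:covariance}, each $u\in H$ then satisfies $\lp u,n_b^*1\rp=0$ for all small $b$. Differentiating at $b=0$ shows that $u$ annihilates every $X_{j_1}\dotsm X_{j_k}1$. By Lemma~\ref{lem:verma}, $u$ annihilates all polynomials, so $u=0$. This is a contradiction. Thus the Gaussian part of $h$ is $a\Gamma_s$ for some $a\geq0$.

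 Let $m$ be as in Proposition~\ref{prop:jumps}. Consider the group $G$ of M\"obius transformations $\gamma$ which fix the origin and satisfy $\gamma_*m=|\gamma'(0)|^dm$. It contains the dilations and $O(d)$. Let $g(x)=x/|x|^2$, and let $B$ be a ball with $0\notin\oB$. Then
 \[ g_*(x,S)=(g(x),(\gamma_x)_*S), \qquad \gamma_x(y)=g(x+y)-g(x) . \]
 By~\eqref{eqn:covariance} and a change of variables, $\gamma_x\in G$ for almost every $x\in B$. For $b=-g(x)$, the maps $\gamma_x$ and $n_b$ fix the origin and have the same pole, so they differ by a linear similarity. Since $|n_b'(0)|=1$, we obtain $(n_b)_*m=m$ for a set of $b$ of positive measure. In particular, this holds for all $b$ in some basis of $\bR^d$.

 Fix $k\geq1$ and $\varepsilon>0$. Let $A$ be the set of $S\in\mJ$ which vanish on $\mP_j$ for all $j>k$ and whose restriction to $\mP_k$ has norm greater than $\varepsilon$. By~\eqref{eqn:tail}, $m(A)<\infty$. For $S\in A$, the distributions $(n_b)_*S$ and $S$ agree on $\mP_j$ for $j\geq k$, so $A$ is invariant under $(n_b)_*$. For $p\in\mP_{k-1}$ and any integer $N$,
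 \[ \lp(n_{Nb})_*S,p\rp=\lp S,p\rp+N\sum_jb_j\lp S,X_jp\rp . \]
 For $b$ in the basis above, the Poincar\'e recurrence theorem forces the last sum to vanish for $m$-almost every $S\in A$. By Lemma~\ref{lem:verma}, almost every $S\in A$ vanishes on $\mP_k$. Hence $m(A)=0$.

 It follows that $m$ is carried by the multiples $t\delta_0$ of the Dirac mass. By~\eqref{eqn:tail}, it has density $c_\pm|t|^{-1-\alpha}$ on $\{\pm t>0\}$. Thus $\nu=dx\otimes m$ is the L\'evy measure of an $\alpha$-stable white noise $M$. The decomposition of $h$ now follows from~\eqref{eqn:lk}.

 Finally, suppose that $s\leq d/2$, so that $\alpha\geq1$, and let $f_n$ be as in the statement. If $m\neq0$, then there is a $c>0$ such that
 \[ \left|\bE e^{i\lp h,f_n\rp}\right|\leq\exp\left(-c\int f_n^\alpha\right)\leq\exp\left(-c|\bB|^{1-\alpha}\right) . \]
 This contradicts $\lp h,f_n\rp\to0$. Hence $h$ has the law of $a\Gamma_s+T_0$, and its mean $T_0$ is conformally invariant. For $g$ preserving $\bB$, we have $1-|g(x)|^2=|g'(x)|(1-|x|^2)$. The distribution $(1-|x|^2)^{d/2-s}T_0$ on $\bB$ is therefore invariant under composition with a transitive Lie group, so it is a constant $c_0$. Since $s\leq d/2$, we have $|\lp T_0,f_n\rp|\geq|c_0|$. The means of Gaussian variables which tend to zero in probability also tend to zero. Thus $c_0=0$.
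\end{proof}

\begin{remark}
 Both random terms in Theorem~\ref{thm:conformal} occur. The field $\Gamma_s$ is conformally invariant by the M\"obius covariance of $(-\Delta)^s$ (cf.\ \cite{DG}). The noise with characteristic functional $\exp(-\int_\bB|f|^\alpha)$ is conformally invariant because $\alpha\kappa=d$. It is a local analytic Markov field with $\varphi_B|_B=0$, and it has all moments of order less than $\alpha$. The exponent in Proposition~\ref{prop:jumps} is therefore sharp.
\end{remark}

\end{document}
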